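\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Critical zeros of modular $L$-functions]{A twisted mean square and the critical zeros of modular $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that more than $10.35\%$ of the zeros of the $L$-function of any holomorphic newform lie on the critical line. The previous bound was $6.96\%$. We first evaluate a twisted mean square with a mollifier of length $T^{1/4-\epsilon}$, without the Ramanujan--Selberg conjecture. We then count zeros in a way that can use a still longer mollifier, although its mean square is unknown. The excess part factors into two shorter Dirichlet polynomials and is bounded in trace norm.
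\end{abstract}
\maketitle

\section{Introduction}
Let $f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e(nz)$ be a fixed holomorphic cuspidal newform of weight $k\ge1$, level $q$ and any nebentypus. For $\re s>1$ we write
\begin{align}
L(s)=\sum_{n\ge1}\lambda(n)n^{-s},\qquad \frac1{L(s)}=\sum_{h\ge1}\mu_f(h)h^{-s}.
\end{align}
The known lower bounds for the proportion of critical zeros of $L(s)$ rest on twisted mean squares such as
\begin{align}
\int_T^{2T}\big|L(\tfrac12+it)\big|^2\,\Big|\sum_{h\le T^\theta}\frac{a(h)}{h^{1/2+it}}\Big|^2dt,
\end{align}
and they improve as $\theta$ grows.

For the Riemann zeta-function, Balasubramanian, Conrey and Heath-Brown \cite{BCH} treated arbitrary coefficients with $\theta<\frac12$. This was raised to $\frac{17}{33}$ in \cite{BCR} and to $\frac{207}{389}$ by Pascadi \cite{Pas}. Conrey \cite{Con} reached $\frac47$ for Levinson's mollifier \cite{Lev}. Wu \cite{Wu} obtained the exponents $\frac{17}{33}$ and $\frac47$ for Dirichlet $L$-functions, and deduced that more than $41.72\%$ of their zeros are critical. In 2026 the proportion was raised above two thirds by a different method \cite{AF,Lam}, and Alp\"oge \cite{Alp} then announced a formal proof of the Riemann hypothesis for Dirichlet $L$-functions.

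Much less is known in degree two; see \cite{Son} for a recent account. The announcement \cite{Alp} makes no claim there. The bound of \cite{AF} becomes negative, because Dirichlet polynomials of length $T$ now reach only the square root of the conductor. For the twisted mean square, Bernard \cite{Ber} obtained $\theta<\frac5{27}$. Andersen and Thorner \cite{AT} obtained $\theta<\frac{25}{128}$, and $\theta<\frac14$ under the Ramanujan--Selberg conjecture.

Our first result reaches $\frac14$ without any hypothesis. We state it for smoothed partial sums, which is the form that we need.

\medskip\noindent
{\bf Definition} [Admissibility]. A real smooth function $\Omega$ on $\R^d$ is admissible if it lies in the Gevrey class of order $\frac32$. This means that on each compact set there is a $C$ with $|\partial^\alpha\Omega|\le C^{|\alpha|+1}|\alpha|!^{3/2}$ for all $\alpha$.
\medskip

Put $\cL=\log T$ and $\fc(t)=\sqrt q\,t/2\pi$. To a function $\Omega(x,y,z)$ we attach
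\begin{align}\label{defD}
b_\Omega(m,t)=\sum_{hn=m}\mu_f(h)\lambda(n)\,\Omega\Big(\frac{\log h}{\cL},\frac{\log n}{\cL},\frac{\log \fc(t)}{\cL}\Big),\qquad
D_\Omega(t)=\sum_{m\le T^{5/4}}\frac{b_\Omega(m,t)}{m^{1/2+it}}
\end{align}
and
\begin{align}\label{defE}
\cE(\Omega)=\Omega(0,0,1)^2+\int_0^\infty\!\!\int_0^\infty\big((\partial_x-\partial_y)\Omega(x,y,1)\big)^2\,dx\,dy .
\end{align}

\begin{theorem}\label{thm1}
Let $\Omega$ be admissible and let $\delta>0$. Suppose that the set of points with $x,y\ge0$, $|z-1|\le\delta$ and $\Omega(x,y,z)\ne0$ is contained in one of the following regions:
\begin{description}
\item[(A)] $x+y\le1-\delta$;
\item[(B)] $x\le\frac14-\delta$ and $x+y\le\frac54-\delta$.
\end{description}
Then, for fixed $0<a<b$,
\begin{align}
\int_{aT}^{bT}|D_\Omega(t)|^2dt=(b-a)\,\cE(\Omega)\,T+o(T).
\end{align}
\end{theorem}

\noindent
{\bf Remark.} Case (A) is within the range of the classical mean value theorem. The new case is (B). Its mollifier length equals the one obtained for $\zeta(s)^2$ in \cite{BBLR}.
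\medskip

Let $N(T)$ count, with multiplicity, the zeros of $L(s)$ with $0<\im s\le T$. Let $N_{\rm odd}(T)$ count, without multiplicity, those which lie on the critical line and have odd order. We define
\begin{align}
\kappa(f)=\liminf_{T\to\infty}\frac{N_{\rm odd}(T)}{N(T)}.
\end{align}

A positive proportion of critical zeros in degree two was first obtained by Hafner \cite{Haf}. Levinson's method gave $2.97\%$ in \cite{Ber} and $6.96\%$ in \cite{AT}, and the latter is the best bound that we know of. Under the Ramanujan--Selberg conjecture the method of \cite{AT} gives about $9\%$.

\begin{theorem}\label{thm2}
For every holomorphic cuspidal newform $f$ we have
\begin{align}
\kappa(f)>0.1035 .
\end{align}
\end{theorem}

In particular, more than one tenth of the zeros of the $L$-function of any elliptic curve over $\mathbb Q$ are on the critical line.

Let us describe the proof. Suppose that the Hardy function $Z$ of $f$ has few sign changes. Then there is a large space of band-limited functions $v$ for which $Z$ divides $|v|^2$ at heights between $T$ and $2T$. For these functions Cauchy's theorem gives
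\begin{align}\label{ident}
\int|v(t)|^2dt\sim2\re\int_T^{2T} D_\Omega(t)|v(t)|^2dt,\qquad \Omega=\phi(y-z),
\end{align}
where $\phi$ is a smooth step from $0$ to $1$ with even derivative. Thus multiplication by $D_\Omega$ has many large singular values, and we must bound their number.

The polynomial $D_\Omega$ is a truncation of $V/L$, where $V$ is a smoothed tail of the series for $L$. With our choice of $\phi$, the terms of $1/L$ up to $h=T^{3/8}$ take part in \eqref{ident}. This is well beyond (B). We therefore split off the part $V_1$ of $V$ which causes the excess, and write
\begin{align}\label{vaughan}
\frac{V_1}{L}=V_1B+\frac{V_1}{L}\cdot(1-LB),
\end{align}
where $B$ is a mollifier of length $T^{1/4-\epsilon}$. The first term falls under (B). We cannot estimate the mean square of the second term, but in the relevant range each of its two factors falls under (A). So the corresponding operator is a product of two Hilbert--Schmidt operators with known norms. This bounds its trace norm, which is enough for counting singular values. It is this step that takes Theorem \ref{thm2} beyond the conditional result of \cite{AT}.

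\medskip\noindent
{\bf Remark.} We record the origin of the ideas and the limits of the result.
\begin{itemize}
\item Counting zeros through band-limited test functions and a Hilbert--Schmidt norm is the method of \cite{AF}, which builds on Montgomery \cite{Mon}. It corresponds to a linear $\phi$. The freedom to vary $\phi$ is the analogue of Conrey's polynomial $Q$ in \cite{Con}, and steep choices were used with short mollifiers in \cite{AT,CFKLT}. The identity \eqref{vaughan} is of Vaughan's type. We have not seen it combined with a trace norm before.
\item The spectral treatment of shifted convolution sums goes back to Selberg \cite{Sel}; see also \cite{BH}. Dividing the loss from exceptional eigenvalues between two factors is a device of \cite{DI}, used recently in \cite{Pas}. The proof of Lemma \ref{lemexc} is in the spirit of Venkatesh \cite{Ven}.
\item The advance is quantitative. It remains far from the two thirds known in degree one. We do not treat simple zeros, Maass forms or higher degree.
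\end{itemize}

\section{Notation and quoted results}
The letter $\epsilon$ stands for a small positive number and $A$ for a large one, not always the same. Implied constants may depend on these, on $f$, and on all fixed weight functions. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. We write $u_+=\max(u,0)$.

Admissible functions form an algebra which is stable under affine substitutions and contains bump functions. If an admissible function has compact support, its Fourier transform is $O(\exp(-c|\xi|^{2/3}))$ for some $c>0$.

The following facts about $L(s)$ are standard; see \cite[Chapters 5 and 14]{IK}. By the theorems of Deligne and Deligne--Serre, $|\lambda(n)|$ and $|\mu_f(n)|$ are at most $d(n)$. Also $\mu_f(h)=0$ if $p^2\mid h$ for some prime $p\mid q$. The Rankin--Selberg theory gives
\begin{align}\label{RS}
\sum_p\frac{|\lambda(p)|^2}{p^{1+s}}=\log\frac1s+c_f+o(1)\qquad(s\to0,\ \re s>0).
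\end{align}
By the functional equation there is a function $H(s)$, holomorphic and nonzero for $\im s>0$, such that $Z(s)=H(s)L(s)$ satisfies $Z(1-\bar s)=\overline{Z(s)}$. In a fixed vertical strip $Z$ has polynomial growth, and Stirling's formula gives
\begin{align}\label{stirling}
\frac{H'}{H}(s)=\log\fc(t)+O(1/t)\qquad(t=\im s\ge1).
\end{align}
We have $N(T)\sim\pi^{-1}T\log T$. Every unit interval in $[T,2T]$ contains a number $t$ with
\begin{align}\label{good}
1/L(u+it)\ll T^{O(1)}\qquad(-\tfrac18\le u\le\tfrac98).
\end{align}
Indeed, the partial fraction formula for $L'/L$ gives $\log|L(u+it)|\ge\sum_{|\gamma-t|\le1}\log|t-\gamma|-O(\cL)$, where $\gamma$ runs over the ordinates of zeros. The right side has mean value $O(\cL)$ on a unit interval.

Let $u_j$ be an orthonormal basis of Maass cusp forms for $\Gamma_0(\mathfrak q)$, with eigenvalues $\frac14+t_j^2$ and Fourier coefficients $\rho_j(\ell)\sqrt y\,K_{it_j}(2\pi|\ell|y)$ at $\infty$. Put
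\begin{align}
\theta_j=|\im t_j|,\qquad S_j(M)=\sum_{1\le\ell\le M}\rho_j(\ell).
\end{align}
Selberg \cite{Sel} proved $\theta_j\le\frac14$. We write $\sum^{\rm exc}$ for the sum over $\theta_j>0$. We write $\sum^{\rm reg}$ for the sum over real $t_j$ together with the corresponding integral over the Eisenstein series.

\begin{lemma}[{Deshouillers and Iwaniec \cite[Theorems 2 and 7]{DI}}]
For $K,M,Q,Y\ge1$ we have
\begin{align}
\sideset{}{^{\rm reg}}\sum_{|t_j|\le K}\frac{|S_j(M)|^2}{\cosh\pi t_j}&\ll M^{1+\epsilon}\Big(K^2+\frac M{\mathfrak q}\Big),\label{DI2}\\
\sum_{\mathfrak q\le Q}\ \sideset{}{^{\rm exc}}\sum_j Y^{2\theta_j}|S_j(M)|^2&\ll(QM)^\epsilon\big(Q+M+\sqrt{MY}\big)M.\label{DI7}
\end{align}
\end{lemma}

\begin{lemma}[{Iwaniec; see \cite[Proposition 19.6]{DFI}}]\label{lemIw}
The Hecke eigenvalues of a Hecke--Maass cusp form of fixed level and spectral parameter $t_j$ satisfy
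\[
\sum_{n\le X}|\lambda_j(n)|^2\ll X^{1+\epsilon}(1+|t_j|)^\epsilon,
\]
where $n$ runs over integers prime to the level.
\end{lemma}

The same bound holds for holomorphic forms and for Eisenstein series, whose eigenvalues are at most $d(n)$ in modulus. Finally, the Mellin--Barnes integral for $K_{it_j}$ on the line $\re s=\theta_j+\epsilon$ shows that
\begin{align}\label{bessel}
|K_{it_j}(u)|+u|K_{it_j}'(u)|\ll(1+|t_j|)^2e^{-\pi|t_j|/2}u^{-\theta_j-\epsilon}\qquad(0<u\le1).
\end{align}

\section{A proposition and the deduction of Theorem \ref{thm1}}
We may assume that $\delta\le\frac1{100}$. After multiplying by an admissible cutoff, we may also assume that $\Omega$ has compact support and vanishes for $|z-1|>\delta$. This changes neither $\cE(\Omega)$ nor, for large $T$, the values of $D_\Omega$ on $[aT,bT]$. The condition $m\le T^{5/4}$ in \eqref{defD} is then redundant.

\begin{proposition}\label{pro}
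Under these assumptions we have, for each fixed real $\tau$,
\begin{align}\label{defI}
I:=\int_0^\infty u^{i\tau}e^{-\log^2u}|D_\Omega(Tu)|^2du=\cE(\Omega)\int_0^\infty u^{i\tau}e^{-\log^2u}du+o(1).
\end{align}
\end{proposition}

In the variable $\log u$, the integral $I$ is the characteristic function of the finite positive measure $e^{-\log^2u}|D_\Omega(Tu)|^2du$. By L\'evy's continuity theorem, these measures converge weakly to $\cE(\Omega)e^{-\log^2u}du$. Integrating $e^{\log^2u}$ over $[a,b]$ gives Theorem \ref{thm1}.

To prove the proposition we open the square and write $I=I_0+I_1$. Here $I_0$ contains the terms with $m_1=m_2$, and $I_1$ contains the others.

\section{The main term}
The following lemma and dominated convergence show that $I_0$ tends to the main term of \eqref{defI}. The proof uses the Fourier method familiar from sieve theory \cite{Pol}.

\begin{lemma}
The sum $\sum_m|b_\Omega(m,t)|^2/m$ is bounded uniformly in $T\ge3$ and $t>0$. It tends to $\cE(\Omega)$ when $t=Tu$ with $u$ fixed.
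\end{lemma}

\begin{proof}
By Fourier inversion,
\[
\Omega(x,y,z)=\iint\widehat\Omega_z(\xi,\xi')e^{-ax-by}d\xi\,d\xi',\qquad a=1+i\xi,\quad b=1+i\xi',
\]
where $\widehat\Omega_z$ is continuous in $z$ and decays rapidly, uniformly in $z$. Put
\[
c_{a,b}(m)=\sum_{hn=m}\mu_f(h)\lambda(n)h^{-a/\cL}n^{-b/\cL}.
\]
Our sum is an integral, against $\widehat\Omega_z$ and its conjugate, of the Euler product
\[
\mathcal P=\sum_m\frac{c_{a,b}(m)\,\overline{c_{\overline{a'},\overline{b'}}(m)}}{m},\qquad \re a'=\re b'=1.
\]
Let $\Xi=|a|+|b|+|a'|+|b'|$. Since $c_{b,b}(p^\nu)=0$ for $\nu\ge1$, we have
\begin{align}\label{local}
|c_{a,b}(p^\nu)|\le d_4(p^\nu)\,p^{-\nu/\cL}\min\big(2,\nu\Xi\cL^{-1}\log p\big).
\end{align}
By Mertens' estimates it follows that $\mathcal P\ll\Xi^{O(1)}$, uniformly in $T$. This proves the first assertion, and it allows us to pass to the limit under the integral.

For fixed $a,b,a',b'$, the bound \eqref{local} gives
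\[
\log\mathcal P=\sum_p\frac{|\lambda(p)|^2}{p}\big(p^{-b/\cL}-p^{-a/\cL}\big)\big(p^{-b'/\cL}-p^{-a'/\cL}\big)+o(1).
\]
Hence, by \eqref{RS},
\[
\mathcal P\longrightarrow\frac{(a+b')(a'+b)}{(a+a')(b+b')}
=1+(a-b)(a'-b')\int_0^\infty\!\!\int_0^\infty e^{-(a+a')x-(b+b')y}dx\,dy .
\]
Also $z=\log\fc(Tu)/\cL$ tends to $1$. Undoing the Fourier inversion, we obtain the two terms of \eqref{defE}.
\end{proof}

\section{The off-diagonal terms}
In this section we show that $I_1=o(1)$. We write
\[
m_i=h_in_i,\qquad \ell=m_1-m_2,\qquad m=\tfrac12(m_1+m_2).
\]
Repeated integration by parts in $u$ shows that the terms with $|\ell|>mT^{\epsilon-1}$ are negligible. This settles case (A). From now on we assume (B), so that $h_i\le T^{1/4-\delta}$ and $m\le T^{5/4-\delta}$.

\subsection{Reduction to Fourier coefficients}
The trivial bound for the remaining terms is $O(T^{1/4+\epsilon})$, so we can afford an error $O(T^{\epsilon-1})$ in their weights. We replace $n_i$ by $m/h_i$ inside $\Omega$, and $\log(m_1/m_2)$ by $\ell/m$. We also replace $\lambda(n_1)\overline{\lambda(n_2)}(m_1m_2)^{-1/2}$ by
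\[
\varpi(n_1,n_2)=\frac{\lambda(n_1)\overline{\lambda(n_2)}}{m}\Big(\frac{m_1m_2}{m^2}\Big)^{(k-1)/2}.
\]
The terms with large $|\ell|$ are still negligible, and we restore them.

The product of the two factors $\Omega$ now has the form $\Theta(\log m/\cL,\log u/\cL)$. Here $\Theta$ is admissible and compactly supported, uniformly in $h_1$, $h_2$ and $T$. We insert
\[
1=\pi^{-1/2}\int_0^\infty e^{-\log^2(m/X)}\frac{dX}X,
\]
in which only $1\le X\le T^{5/4-\delta/2}$ matters. Then we apply Fourier inversion to $\Theta$. Frequencies beyond $\cL^{5/3}$ carry the weight $O(\exp(-c\cL^{10/9}))$ and are negligible. The others give factors $m^{iv_1}u^{iv_2}$ with $v_1,v_2\ll\cL^{2/3}$, and we absorb $\tau$ into $v_2$. We are led to
\begin{align}
\mathcal S(h_1,h_2)=\sum_{\ell\ge1}\ \sum_{h_1n_1-h_2n_2=\ell}\varpi(n_1,n_2)\,G_\ell(m),
\end{align}
where
\[
G_\ell(m)=m^{iv_1}e^{-\log^2(m/X)}F\Big(\frac{T\ell}m\Big),\qquad F(\xi)=\int_0^\infty u^{iv_2}e^{-\log^2u}e^{-iu\xi}du .
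\]
Negative $\ell$ give the conjugate of a sum of the same kind. Removing a common factor $d$ from $h_1$ and $h_2$ changes $X$ into $X/d$ and produces a factor of modulus $1/d$.

Let $\mathcal H(Q)$ be the set of coprime pairs with $Q\le h_1h_2<2Q$ and $p^2\nmid h_1h_2$ for all primes $p\mid q$. We have shown that
\begin{align}\label{red}
I_1\ll T^\epsilon\sup\sum_{\mathcal H(Q)}|\mathcal S(h_1,h_2)|+o(1),
\end{align}
where the supremum is over $1\le Q\le T^{1/2-2\delta}$, $X\le T^{5/4-\delta/2}$ and $v_1,v_2\ll\cL^{2/3}$.

We next express $G_\ell$ through the weights which occur in the Fourier expansion of $f$. Note that $e^{O(|v_1|+|v_2|)}\ll T^\epsilon$. Rotating the path to $\arg u=-\arg\xi$ continues $F$ to the sector $|\arg\xi|\le3$. Integration by parts gives $F(\xi)\ll T^\epsilon(1+|\xi|)^{-A}$ there. Rotating the path to $\arg m=\pm2$, we deduce that
\[
\widetilde G_\ell(s):=\int_0^\infty G_\ell(m)m^{s-1}dm\ll T^\epsilon X^{\re s}e^{-2|\im s|}(1+T\ell/X)^{-A}
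\]
in any fixed vertical strip. By Cauchy's inequality for $F'$, the same bound holds for $\ell\,\partial_\ell\widetilde G_\ell$. As $2>\frac\pi2$, the integral
\[
g(\ell,y)=\frac1{2\pi i}\int\frac{\widetilde G_\ell(s)}{\Gamma(s+k)}(4\pi y)^sds
\]
converges on every vertical line. It satisfies
\begin{align}\label{gbound}
|g|+\ell|\partial_\ell g|\ll T^\epsilon\Big(Xy+\frac1{Xy}\Big)^{-A}\Big(1+\frac{T\ell}X\Big)^{-A}
\end{align}
and
\[
G_\ell(m)=\int_0^\infty(4\pi my)^ke^{-4\pi my}g(\ell,y)\frac{dy}y .
\]

For the rest of this section $z=x+iy$ is a point of the upper half-plane. Put
\begin{align}
\Phi(z)=(4\pi y)^k(h_1h_2)^{k/2}f(h_1z)\overline{f(h_2z)}=\sum_{\ell\in\mathbb Z}\Phi_\ell(y)e(\ell x).
\end{align}
This function is invariant under $\Gamma_0(\mathfrak q)$, where $\mathfrak q=qh_1h_2$, and it decays rapidly at the cusps. Multiplying out the two Fourier series, we find
\[
\mathcal S(h_1,h_2)=(h_1h_2)^{-1/2}\int_0^\infty\sum_{\ell\ge1}g(\ell,y)\Phi_\ell(y)\frac{dy}y .
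\]

Let $\mathbf f$ be the lift of $(4\pi)^{k/2}f$ to $\mathsf G=SL_2(\R)$, and let $a_h=\operatorname{diag}(h^{1/2},h^{-1/2})$. As a function on $\mathsf G$,
\[
\Phi(\mathsf g)=\mathbf f(a_{h_1}\mathsf g)\overline{\mathbf f(a_{h_2}\mathsf g)}.
\]
All right Lie derivatives of $\mathbf f$ are bounded. So $\Phi$ and $\Delta^2\Phi$ are bounded uniformly in $h_1$ and $h_2$, where $\Delta$ is the Laplacian. The covolume of $\Gamma_0(\mathfrak q)$ is $O(Q^{1+\epsilon})$, and therefore
\begin{align}\label{parseval}
\sideset{}{^{\rm reg}}\sum_j(1+|t_j|)^8|\langle\Phi,u_j\rangle|^2\ll Q^{1+\epsilon}.
\end{align}

By \eqref{red}, \eqref{gbound} and partial summation, it suffices to prove
\begin{align}\label{goal}
Q^{-1/2}\sum_{\mathcal H(Q)}\Big|\sum_{1\le\ell\le M}\Phi_\ell(y)\Big|\ll T^{-\delta/2}\qquad\text{for}\quad y\ge T^{-5/4},\quad 1\le M\le\frac{T^{\epsilon-1}}y.
\end{align}
We expand $\Phi$ spectrally; the constant function does not contribute. We remove the Bessel function by a second partial summation, using \eqref{bessel}. The left side of \eqref{goal} is then $\ll T^\epsilon\max_M(\Sigma_{\rm reg}+\Sigma_{\rm exc})$. Here $M$ is in the same range as before, and $\Sigma_{\rm reg}$ and $\Sigma_{\rm exc}$ are the regular and exceptional parts of
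\begin{align}
\Big(\frac yQ\Big)^{1/2}\sum_{\mathcal H(Q)}\sum_j(1+|t_j|)^2e^{-\pi|t_j|/2}(My)^{-\theta_j}|\langle\Phi,u_j\rangle|\,|S_j(M)| .
\end{align}

\subsection{The regular spectrum}
By Cauchy's inequality, \eqref{parseval} and \eqref{DI2},
\begin{align}\label{reg}
\Sigma_{\rm reg}\ll T^\epsilon Q\,(My)^{1/2}(1+M/Q)^{1/2}\ll T^{\epsilon-1/2}\big(Q+\sqrt{QM}\big).
\end{align}

\subsection{The exceptional spectrum}
The inequality \eqref{DI7} absorbs only part of the factor $(My)^{-\theta_j}$. The following lemma absorbs the rest.

\begin{lemma}\label{lemexc}
We have
\[
\sum_{\mathcal H(Q)}\ \sideset{}{^{\rm exc}}\sum_jQ^{\theta_j}|\langle\Phi,u_j\rangle|^2\ll Q^{2+\epsilon}.
\]
\end{lemma}

\begin{proof}
Put $R=Q^{1/2}$. Let $\mathcal A$ take the mean value of a function over hyperbolic circles of radius $\log R$. Its eigenvalue on an exceptional $u_j$ is
\[
\frac1\pi\int_0^\pi\big(R\sin^2\vartheta+R^{-1}\cos^2\vartheta\big)^{-1/2-\theta_j}d\vartheta\gg R^{\theta_j-1/2},
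\]
as we see from the range $\vartheta\le1/R$. So it is enough to show that
\begin{align}\label{circle}
\sum_{\mathcal H(Q)}\|\mathcal A\Phi\|^2\ll Q^{3/2+\epsilon}.
\end{align}

Let $\mathsf k_\vartheta\in SO(2)$ be the rotation matrix of angle $\vartheta$, and put
\[
\mathsf b=a_R^{-1}\mathsf k_\vartheta a_R,\qquad \Psi(\mathsf g)=\mathbf f(\mathsf g\mathsf b)\overline{\mathbf f(\mathsf g)}.
\]
The function $\Psi$ is uniformly bounded and left invariant under $\Gamma_0(q)$. Opening the square gives
\[
\|\mathcal A\Phi\|^2\ll Q^{1+\epsilon}\int_0^\pi|\mathcal C(\vartheta)|\,d\vartheta,
\]
where $\mathcal C(\vartheta)$ is the mean value over $\Gamma_0(\mathfrak q)\backslash\mathsf G$ of
\[
\Phi(\mathsf g\mathsf b)\overline{\Phi(\mathsf g)}=\Psi(a_{h_1}\mathsf g)\overline{\Psi(a_{h_2}\mathsf g)}.
\]
The mean value $\mathsf m$ of $\Psi$ is a matrix coefficient of a vector of lowest weight $k$. Its modulus is thus a constant times $\cosh^{-k}(\frac12\operatorname{dist}(i,\mathsf bi))$. Since $\sinh(\frac12\operatorname{dist}(i,\mathsf bi))=\sinh(\log R)\sin\vartheta$, we obtain
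\begin{align}\label{mean}
\int_0^\pi|\mathsf m|^2d\vartheta\ll\int_0^\pi\frac{d\vartheta}{1+\sinh^2(\log R)\sin^2\vartheta}\ll\frac1R.
\end{align}

Write $h_i=d_ih_i'$ with $d_i\mid q$ and $(h_i',q)=1$, and put $n=h_1'h_2'\asymp Q$. The functions $\Psi_i(\mathsf g)=\Psi(a_{d_i}\mathsf g)-\mathsf m$ have mean zero on $\Gamma_0(q^2)\backslash\mathsf G$, to which we give volume one. The substitution $\mathsf g\mapsto a_{h_2'}^{-1}\mathsf g$ shows that
\[
\mathcal C(\vartheta)=|\mathsf m|^2+\langle\mathcal T_n\Psi_1,\Psi_2\rangle,
\]
where $\mathcal T_n$ takes the average over the double coset of $\operatorname{diag}(h_1',h_2')$. As $(h_1',h_2')=1$, this is also the double coset of $\operatorname{diag}(1,n)$.

Consider a nonconstant spectral component with Hecke eigenvalues $\lambda_*(n)$ and Casimir eigenvalue $c_*$. On it $\mathcal T_n$ acts by a scalar of modulus at most $n^{-1/2}\sum_{d^2\mid n}|\lambda_*(n/d^2)|/d$. By Lemma \ref{lemIw}, the squares of these moduli for $n\asymp Q$ have sum $O(Q^\epsilon(1+|c_*|)^\epsilon)$. The Casimir operator applied to $\Psi_1$ gives a function which is $O(R^4)$, because the entries of $\mathsf b$ are $O(R)$. Hence Parseval's identity and H\"older's inequality give
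\[
\sum_{n\asymp Q,\ (n,q)=1}\|\mathcal T_n\Psi_1\|^2\ll Q^\epsilon .
\]
There are $O(1)$ choices of $d_1,d_2$, and each $n$ arises from $O(Q^\epsilon)$ pairs. Therefore
\[
\sum_{\mathcal H(Q)}|\mathcal C(\vartheta)|\ll Q^{1+\epsilon}|\mathsf m|^2+Q^{1/2+\epsilon}.
\]
Together with \eqref{mean}, this proves \eqref{circle}.
\end{proof}

Since $y\ge T^{-5/4}$, we have
\[
\frac1{My}\le\Big(\frac{T^{1/2}}Q\Big)^{5/2}\cdot Q^{1/2}\cdot Y,\qquad Y=1+\frac{Q^2}M .
\]
We raise this to the power $\theta_j$ and use $\theta_j\le\frac14$ in the first factor. Then we apply Cauchy's inequality, with Lemma \ref{lemexc} for the second factor and \eqref{DI7} for the third. Each level occurs $O(Q^\epsilon)$ times, so
\[
\Sigma_{\rm exc}\ll T^\epsilon\Big(\frac yQ\Big)^{1/2}\Big(\frac{T^{1/2}}Q\Big)^{5/8}Q\sqrt{(Q+M)M}
\ll T^{\epsilon-1/2}\big(Q+\sqrt{QM}\big)\Big(\frac{T^{1/2}}Q\Big)^{5/8}.
\]
This also dominates \eqref{reg}. As $1\le Q\le T^{1/2-2\delta}$ and $M\le T^{1/4+\epsilon}$, it is $O(T^{\epsilon-3\delta/4}+T^{\epsilon-1/16})$. This proves \eqref{goal}, and with it Proposition \ref{pro} and Theorem \ref{thm1}.

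\section{Application to critical zeros}
We begin by choosing the weights. Put
\begin{align}\label{weights}
\begin{aligned}
\psi(u)&=\min\big(4,(6-32|u|)_+\big),&\qquad \phi(u)&=\int_{-\infty}^u\psi(u')\,du',\\
\phi_1(u)&=\min\big(\phi(u),\tfrac14\big),&\phi_2(x)&=\min\big(1,(16x-3)_+\big)^2 .
\end{aligned}
\end{align}
The function $\psi$ is even and has integral $1$, and $\phi(-\frac1{16})=\frac14$.

Fix a small $\eta>0$. We convolve all four functions with an even nonnegative admissible function of integral $1$ supported in $[-\eta,\eta]$. We then replace $\phi_2(x)$ by $\phi_2(x+2\eta)$. Until Section \ref{secnum}, the same letters denote these admissible functions. Thus
\begin{itemize}
\item $\phi$ and $\phi_1$ vanish for $u\le-\frac3{16}-\eta$, and they agree for $u\le-\frac1{16}-\eta$;
\item $\phi_2(x)=0$ for $x\le\frac3{16}-3\eta$, and $\phi_2(x)=1$ for $x\ge\frac14-\eta$.
\end{itemize}
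We define
\begin{align}
\Omega=\phi(y-z),\qquad\Omega_1=\phi_1(y-z),\qquad\Omega_2=\phi_2(x),\qquad\Omega_0=\Omega-\Omega_1\Omega_2,
\end{align}
and write $D,D_1,D_2,D_0$ for the corresponding polynomials \eqref{defD}. We also put
\[
\sigma=\tfrac{19}{16}-10\eta,\qquad U=\frac{T\cL}{2\pi},\qquad \mathcal N=N(2T)-N(T),\qquad\mathcal N_{\rm odd}=N_{\rm odd}(2T)-N_{\rm odd}(T),
\]
so that $\mathcal N\sim2U$. Finally, $w(t)$ is a fixed smooth function of $t/T$ with $0\le w\le1$. It equals $1$ on $[T,2T]$ and is supported in $[(1-\eta)T,(2+\eta)T]$.

\subsection{A space of test functions}
We say that $e^{-itu\cL}$ has \emph{frequency} $u$. For an interval $\mathcal I$, let $\Pi_{\mathcal I}$ be the orthogonal projection of $L^2(\R)$ onto the functions with frequencies in $\mathcal I$. Put $\Pi=\Pi_{[0,\sigma]}$.

\begin{lemma}\label{lemspace}
There is a subspace $\mathcal V_0$ of $\Pi L^2(\R)$ whose dimension $\nu$ satisfies
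\begin{align}\label{dim}
(\sigma-\eta-1)U-\tfrac12\mathcal N_{\rm odd}+o(U)\le\nu\le2U,
\end{align}
and such that, uniformly for unit vectors $v\in\mathcal V_0$,
\begin{align}\label{key}
2\re\int w(t)^2D(t)|v(t)|^2dt=1+o(1).
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma'=\sigma-\eta$. Choose a smooth $\chi$ supported in $[0,\sigma]$ for which $\sum_{j\in\mathbb Z}|\chi(u+j\sigma')|^2=1$. The functions
\[
\int\chi(u)e^{-i(t-t')u\cL}du,\qquad t'\in\frac{2\pi}{\sigma'\cL}\mathbb Z\cap\big[T+T^{1/2},\,2T-T^{1/2}\big],
\]
are entire in $t$ and pairwise orthogonal. They span a space $\mathcal V$ of dimension $\sigma'U+o(U)$.

For each zero $\rho=\frac12+i\gamma$ with $T<\im\rho\le2T$, of multiplicity $m_\rho$, we impose conditions on $v\in\mathcal V$ at the complex point $\gamma$. If $\re\rho=\frac12$, we ask that $v$ vanish to order at least $\lceil m_\rho/2\rceil$. If $\re\rho>\frac12$, we ask that it vanish to order at least $m_\rho$. The zeros are symmetric about the critical line, so there are $\frac12(\mathcal N+\mathcal N_{\rm odd})$ linear conditions. They define $\mathcal V_0$, and \eqref{dim} follows.

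Let $v\in\mathcal V_0$ be a unit vector. Define an entire function by $\mathcal F(\frac12+it)=v(t)\overline{v(\bar t)}$. Then $\mathcal F(1-\bar s)=\overline{\mathcal F(s)}$, and $\mathcal F/Z$ is holomorphic for $T<\im s<2T$. We have
\begin{align}\label{Fprop}
\mathcal F(s)=\int_{|\xi|\le\sigma\cL}\widehat{\mathcal F}(\xi)e^{(s-1/2)\xi}d\xi\quad\text{with}\quad|\widehat{\mathcal F}|\le1,\qquad\int|\mathcal F(\tfrac98+it)|\,dt\le T^{5\sigma/8}\le T^{3/4},
\end{align}
the last bound by Cauchy's inequality and Plancherel's theorem. Moreover $\mathcal F(s)\ll(T+|s|)^{-A}$ when $\re s$ is bounded and $\im s\notin[T+1,2T-1]$.

Put $\widehat\psi(\xi)=\int\psi(u)\cos(\xi u)\,du$ and
\[
\mathcal R(s)=\frac1{\pi iZ(s)}\int_0^{\cL}\frac{Z(s+ir)-Z(s-ir)}{r}\,\widehat\psi(r\cL)\,dr .
\]
Then $\mathcal R(1-\bar s)=-\overline{\mathcal R(s)}$. Let $s=\frac98+it$ with $T\le t\le2T$. By \eqref{stirling},
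\[
H(s\pm ir)=H(s)\,\fc(t)^{\pm ir}\big(1+O(r\cL/T)\big).
\]
We expand $L(s\pm ir)$ and $1/L(s)$ into their Dirichlet series. In the main term we extend the integral to infinity, with negligible error. Since $\psi$ is even,
\[
\frac2\pi\int_0^\infty\frac{\sin\xi u}{\xi}\,\widehat\psi(\xi)\,d\xi=2\phi(u)-1.
\]
It follows that
\begin{align}\label{Rexp}
\mathcal R(s)=1-2\sum_{m\ge1}b_\Omega(m,t)m^{-s}+O(T^{\epsilon-1}).
\end{align}

We integrate $\mathcal R\mathcal F$ around a rectangle with vertical sides $\re s=-\frac18$ and $\re s=\frac98$. For the horizontal sides we choose ordinates in $(T,T+1)$ and $(2T-1,2T)$ which satisfy \eqref{good}, so these sides are negligible. There are no poles inside. By the symmetries of $\mathcal R$ and $\mathcal F$, the real part of $\int\mathcal R\mathcal F\,dt$ along the right side is therefore negligible. We insert \eqref{Rexp} and note that $\int\mathcal F(\frac98+it)dt=\int|v|^2=1$. Using \eqref{Fprop} for the error, we obtain
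\begin{align}\label{right}
2\re\sum_{m\ge1}\int a_m(t)m^{-9/8-it}\mathcal F(\tfrac98+it)\,dt=1+o(1),\qquad a_m(t)=w(t)^2b_\Omega(m,t).
\end{align}

It remains to return to the critical line. The derivatives of $a_m$ satisfy $a_m^{(j)}\ll d_4(m)T^{-j}$, and so
\[
\check a_m(\xi):=\int a_m(t)e^{it\xi}dt\ll d_4(m)\,T(1+T|\xi|)^{-A}.
\]
For real $c$ we have
\[
\int a_m(t)m^{-c-it}\mathcal F(c+it)\,dt=m^{-1/2}\int\widehat{\mathcal F}(\xi)\,e^{(c-1/2)(\xi-\log m)}\,\check a_m(\xi-\log m)\,d\xi .
\]
As $\sigma<\frac54$, the terms of \eqref{right} with $m>T^{5/4}$ have a negligible sum. For each other $m$, changing $c$ from $\frac98$ to $\frac12$ costs $O(d_4(m)m^{-1/2}T^{-1})$. The total cost is $O(T^{\epsilon-3/8})$, and \eqref{key} follows.
\end{proof}

\subsection{Hilbert--Schmidt and trace norms}
We regard functions as multiplication operators on $L^2(\R)$. We write $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ for the Hilbert--Schmidt and trace norms. An operator is called negligible if its operator norm is.

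By the decay of $\check a_m$ and Young's inequality, the operator $\Pi_{\mathcal I}\,a_m(t)m^{-it}\,\Pi_{\mathcal I'}$ is negligible when $\log m/\cL$ has distance at least $\eta/2$ from $\mathcal I-\mathcal I'$. The same holds for the terms of $w^2D_0$, $wD_1$, $wD_2$ and $w^2D_1D_2$. In this sense the $m$th term raises frequencies by $\log m/\cL$.

\begin{lemma}\label{lemHS}
Let $\mathcal I,\mathcal I'$ be bounded intervals, and let $K(u)$ be the length of $\mathcal I\cap(\mathcal I'+u)$. Let $W$ be admissible and compactly supported, with $K\le W^2$. If $j\in\{0,1,2\}$ and $W(x+y)\Omega_j$ satisfies {\rm(A)} or {\rm(B)}, then
\[
\|\Pi_{\mathcal I}\,wD_j\,\Pi_{\mathcal I'}\|_{\rm HS}^2\le(1+2\eta)\,U\int_0^\infty\!\!\int_0^\infty W(x+y)^2\big((\partial_x-\partial_y)\Omega_j(x,y,1)\big)^2dx\,dy+o(U).
\]
The same bound holds with $w^2$ in place of $w$.
\end{lemma}

\begin{proof}
Let $\mathsf W$ be the operator which multiplies the frequency $u$ by $W(u)$. By Plancherel's theorem, the left side is at most $\frac{\cL}{2\pi}\|\mathsf W(wD_j)\|_2^2$. For $a(t)=w(t)b_{\Omega_j}(m,t)$ we have
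\[
\big\|\mathsf W(a\,m^{-it})-W(\log m/\cL)\,a\,m^{-it}\big\|_2\ll\|a'\|_2\ll T^{\epsilon-1/2}.
\]
Summing over $m\le T^{5/4}$ with the weight $m^{-1/2}$, we find that $\mathsf W(wD_j)$ differs from $wD_{W(x+y)\Omega_j}$ by $O(T^{1/8+\epsilon})$ in $L^2$. We now apply Theorem \ref{thm1}, noting that $\Omega_j(0,0,1)=0$ and that $\partial_x-\partial_y$ annihilates $W(x+y)$.
\end{proof}

We introduce the quantities
\begin{align}
\mathsf H_\eta&=\int_0^\infty\!\!\int_0^\infty(\sigma+\eta-x-y)_+\big((\partial_x-\partial_y)\Omega_0(x,y,1)\big)^2dx\,dy,\\
\mathsf T_\eta&=\int_0^{1/2}\sqrt{M_1(\sigma+2\eta-r)\,M_2(r+2\eta)}\,dr,
\end{align}
where
\[
M_1(r)=\int\phi_1'(y-1)^2(r-y)_+\,dy,\qquad M_2(r)=\int\phi_2'(x)^2(r-x)_+\,dx .
\]

\begin{lemma}\label{lemnu}
The dimension $\nu$ in Lemma \ref{lemspace} satisfies
\[
\nu\le(1+2\eta)\big(\sqrt{\nu U\,\mathsf H_\eta}+U\,\mathsf T_\eta\big)+o(U).
\]
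\end{lemma}

\begin{proof}
Let $E$ be the orthogonal projection onto $\mathcal V_0$, and put $C=\Pi\,w^2D\,\Pi$. Summing \eqref{key} over an orthonormal basis gives
\[
2\re\tr(EC)=\nu+o(U).
\]
Every term of $w^2D$ raises frequencies by more than $\frac45$. So $C$ differs negligibly from $\Pi_+C\,\Pi_-$, where $\Pi_-=\Pi_{[0,3/5]}$ and $\Pi_+=\Pi_{(3/5,\sigma]}$. The operator
\[
J=2\Pi_-E\,\Pi_+=\Pi_-(2E-1)\Pi_+
\]
has rank at most $\nu$ and norm at most $1$. Hence $\|J\|_{\rm HS}\le\sqrt\nu$, and $\re\tr(JC)=\nu+o(U)$.

For fixed $t$, we have $b_{\Omega_1}*b_{\Omega_2}=b_{\Omega_1\Omega_2}$, because $\mu_f*\lambda$ is the unit for Dirichlet convolution. This is the identity \eqref{vaughan}. Consequently $D-D_0-D_1D_2$ consists of terms with $T^{5/4}<m\le T^{5/2}$, and these have a negligible effect on $C$. Therefore
\begin{align}\label{split}
\nu\le\sqrt\nu\,\|\Pi\,w^2D_0\,\Pi\|_{\rm HS}+\big|\tr\big(J\,\Pi\,(wD_1)(wD_2)\,\Pi\big)\big|+o(U).
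\end{align}

For the first term we take
\[
(\sigma-|u|)_+\le W(u)^2\le(\sigma+\eta-|u|)_+ .
\]
If $\Omega_0\ne0$, then $x<\frac14-\eta$ or $y-z>-\frac1{16}-\eta$. When $x+y\le\sigma+\eta$ and $|z-1|\le\eta$, the second alternative gives $x<\frac14-7\eta$. So $W(x+y)\Omega_0$ satisfies (B), and Lemma \ref{lemHS} gives
\[
\|\Pi\,w^2D_0\,\Pi\|_{\rm HS}^2\le(1+2\eta)U\,\mathsf H_\eta+o(U).
\]

In the second term, $wD_2$ raises frequencies by at least $\frac3{16}-3\eta$, and $wD_1$ raises them by more than $\frac45$. With negligible error we may therefore insert the projection onto $[\frac3{16}-4\eta,\frac12]$ between the two factors. We divide this interval into finitely many intervals $\mathcal I_i=[r_i,r_{i+1}]$ of length at most $\eta$. Since $\|J\|\le1$, the second term of \eqref{split} is at most
\[
\sum_i\|\Pi\,wD_1\,\Pi_{\mathcal I_i}\,wD_2\,\Pi\|_{\rm tr}+o(1)\le\sum_i\|\Pi\,wD_1\,\Pi_{\mathcal I_i}\|_{\rm HS}\,\|\Pi_{\mathcal I_i}\,wD_2\,\Pi\|_{\rm HS}+o(1).
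\]
We apply Lemma \ref{lemHS} to both factors, with $W^2\le|\mathcal I_i|$. For the first factor we can take $W$ supported in $u\le\sigma-r_i+\eta\le1-5\eta$. For the second we can take it supported in $u\le r_{i+1}+\eta\le\frac12+\eta$. Thus (A) holds in both cases, and the sum is at most
\[
(1+2\eta)U\sum_i|\mathcal I_i|\sqrt{M_1(\sigma-r_i+\eta)\,M_2(r_{i+1}+\eta)}+o(U).
\]
As $M_1$ and $M_2$ are nondecreasing, this is at most $(1+2\eta)U\,\mathsf T_\eta+o(U)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{secnum}
As $\eta\to0$, the derivatives of the smoothed weights converge boundedly and almost everywhere. So $\mathsf H_\eta$ and $\mathsf T_\eta$ tend to the corresponding integrals $\mathsf H$ and $\mathsf T$ for the weights \eqref{weights}, with $\sigma=\frac{19}{16}$. We evaluate these by hand.

Put
\[
p=\tfrac{15}4-4y,\qquad p'=1-4x,\qquad\alpha=\min(1,(1-2p)_+),\qquad\beta=\min(1,(1-4p')_+).
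\]
Then
\[
4(\sigma-x-y)=p+p',\qquad\phi_1(y-1)=\tfrac14\alpha^2,\qquad\phi_2(x)=\beta^2 .
\]
The function $\psi_0(p)=\frac14\psi(y-1)$ equals $2+2p$ on $[-1,-\frac12]$, equals $\alpha$ for $p\ge-\frac12$, and vanishes for $p\le-1$. In the region $p+p'>0$ we have $\Omega_0=0$ when $p'<0$. For $p'>0$,
\[
(\partial_{p'}-\partial_p)\Omega_0=\psi_0(p)+2\alpha^2\beta-\alpha\beta^2\,\mathbf 1_{p>0}.
\]
Squaring this gives $4\mathsf H=H_1+H_2+H_3$, where
\begin{align*}
H_1&=\frac12\int\psi_0(p)^2\big((1+p)^2-p_+^2\big)dp=\frac1{80}+\frac7{48}+\frac5{48}=\frac{21}{80},\\
H_2&=\int_0^{1/4}\frac{p'^2}2\,(4\beta+4\beta^2)\,dp'=\frac7{1920},\\
H_3&=\int_0^{1/2}\!\!\int_0^{1/4}(p+p')\big(4\alpha^3\beta-2\alpha^2\beta^2+4\alpha^4\beta^2-4\alpha^3\beta^3+\alpha^2\beta^4\big)dp'\,dp\\
&=\frac{11}{960}-\frac1{192}+\frac7{1440}-\frac3{640}+\frac1{720}=\frac1{128}.
\end{align*}
Here $H_1$ comes from $\psi_0^2$, while $H_2$ and $H_3$ collect the other terms with $p<0$ and $p>0$ respectively. Hence
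\begin{align}\label{Hval}
\mathsf H=\frac{263}{3840}.
\end{align}

For $\mathsf T$ we put $4r=1+\xi$. Direct integration gives
\begin{align*}
M_1(\sigma-r)&=\tfrac1{48}(1-2\xi)^4,&M_2(r)&=\tfrac13(1+16\xi)&&(0\le\xi\le\tfrac12),\\
M_1(\sigma-r)&=\tfrac1{48}(1-8\xi),&M_2(r)&=\tfrac13(1+4\xi)^4&&(-\tfrac14\le\xi\le0),
\end{align*}
and the product vanishes for all other $\xi$. By Cauchy's inequality,
\begin{align}\label{Tval}
\begin{aligned}
\mathsf T&=\frac1{48}\bigg(\int_0^{1/2}(1-2\xi)^2\sqrt{1+16\xi}\,d\xi+\int_0^{1/4}(1-4\xi)^2\sqrt{1+8\xi}\,d\xi\bigg)\\
&\le\frac1{48}\bigg(\frac{\sqrt3}6+\frac{\sqrt{3/2}}{12}\bigg)<0.008141 .
\end{aligned}
\end{align}

Let $\nu_0$ be the positive solution of $\nu_0=\sqrt{\nu_0\mathsf H}+\mathsf T$. By \eqref{Hval},
\[
0.084\,\mathsf H=0.005753125<0.07585^2 .
\]
With \eqref{Tval} this gives $\sqrt{0.084\,\mathsf H}+\mathsf T<0.083991$, and so $\nu_0<0.084$.

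Lemma \ref{lemnu} shows that $\limsup_{T\to\infty}\nu/U$ is at most a number which tends to $\nu_0$ as $\eta\to0$. By \eqref{dim} and $\mathcal N\sim2U$, we conclude that
\[
\liminf_{T\to\infty}\frac{\mathcal N_{\rm odd}}{\mathcal N}\ge\frac3{16}-\nu_0>0.1035 .
\]
Summing over dyadic ranges completes the proof of Theorem \ref{thm2}. \qed

\end{document}
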